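\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{defi}{Definition}

\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Av}{\mathrm{Av}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\ov}{\mathrm{ov}}
\newcommand{\cconv}{\overline{\mathrm{conv}}\,}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pU}{\ensuremath{(\mathrm{U})}}
\newcommand{\pE}{\ensuremath{(\mathrm{E})}}
\newcommand{\pL}{\ensuremath{(\mathrm{L})}}
\newcommand{\pD}{\ensuremath{(\mathrm{D})}}
\newcommand{\pLw}{\ensuremath{(\mathrm{L_w})}}
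\newcommand{\pDw}{\ensuremath{(\mathrm{D_w})}}

\title{Consistent Tests for Ergodic Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given one trajectory of a finite-valued stationary ergodic process, we study which pairs of hypotheses about its law can be told apart. Ryabko asked for necessary and sufficient conditions, and made two conjectures: that consistency in probability can always be upgraded to almost sure consistency, and that consistent level-$\alpha$ tests always yield a test that errs only finitely often. We first show that both conjectures are false, already for binary processes. The counterexamples are built from stationary switching constructions that resemble the forks that rule out test martingales for log-concavity. We then give necessary and sufficient conditions for each kind of test, for arbitrary hypotheses, in terms of the convex geometry of the set of stationary laws. The conjectured implications do hold when the null can be rejected by an e-process. Unlike for i.i.d.\ data, this is a strictly stronger requirement than validity at each fixed sample size. Altogether we determine every implication between six notions of testability. As an application, we show that the independence of two jointly ergodic processes cannot be tested consistently, even in probability.
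\end{abstract}

\section{Introduction}

Stationarity and ergodicity are among the weakest assumptions under which a single trajectory determines its law. They ensure that the frequency of each finite word converges to its probability, but they supply no rate. As a result, the line between possible and impossible inference is hard to locate. For instance, one can test whether a process is Markov of a given order \cite{Rya12}, but not whether two processes have the same law \cite{OW90,Rya10}.

For i.i.d.\ data this line is well understood. Dembo and Peres \cite{DP94} showed that two hypotheses can be decided with finitely many errors if they lie in disjoint $F_\sigma$ sets, and proved a converse under an integrability condition. Power-one sequential tests have recently been characterised as well \cite{RR26,Ram26}. For ergodic data, the general results that we know of are a sufficient condition due to Nobel \cite{Nob06}, and the conditions of Ryabko \cite{Rya12,Rya14}, which are exact for level-$\alpha$ tests of a hypothesis against its complement. Ryabko's monograph \cite[Ch.~5]{Rya19} leaves the general characterisation open, along with two conjectures on how the different kinds of test are related. These questions are the subject of this paper.

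We begin by stating them precisely, and then outline our answers.

\subsection{Problem setup and background}

\noindent\emph{Spaces and measures.} Let $\mathcal{A}$ be a finite alphabet with at least two letters, and let $X_1,X_2,\dots$ be the coordinates of $\Omega=\mathcal{A}^{\NN}$. We write $\cS$ for the set of stationary laws on $\Omega$, with the weak topology, and $\cE\subset\cS$ for the ergodic ones. Each $\rho\in\cS$ has a unique ergodic decomposition $W_\rho$, which is a probability measure on $\cE$ with $\rho=\int P\,W_\rho(\mathrm{d}P)$. Hypotheses are disjoint nonempty sets $H_0,H_1\subset\cE$, which need not be measurable. They are \emph{complementary} if $H_0\cup H_1=\cE$.

\paragraph{Notions of testability.} A \emph{test} is a sequence $\{\psi_n\}$, where $\psi_n\in\{0,1\}$ is a function of the first $n$ observations. It has \emph{level $\alpha$} if $P(\psi_n=1)\le\alpha$ for all $n$ and all $P\in H_0$.

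\begin{defi}
The pair $(H_0,H_1)$ has property
\begin{itemize}[nosep,leftmargin=3em]
\item[\pU] if some test satisfies $\sup_{P\in H_0}P(\psi_n=1)+\sup_{Q\in H_1}Q(\psi_n=0)\to0$;
\item[\pE] if for every $\alpha>0$ some stopping time $\tau$ has $P(\tau<\infty)\le\alpha$ for all $P\in H_0$, and $Q(\tau<\infty)=1$ for all $Q\in H_1$;
\item[\pL] if for every $\alpha>0$ some test of level $\alpha$ has $\psi_n\to1$ almost surely under every $Q\in H_1$;
\item[\pD] if some test has $\psi_n\to i$ almost surely under every law in $H_i$, for $i=0,1$.
\end{itemize}
The weak properties \pLw{} and \pDw{} replace almost sure convergence by convergence in probability.
\end{defi}

In \cite{Rya19}, \pU, \pL{} and \pD{} are called uniform, asymmetric and asymptotic consistency. Property \pD{} is also known as discernibility. Property \pE{} asks for power-one sequential tests.

\paragraph{Earlier results, and the open questions.} Ryabko \cite{Rya12} showed that \pL{} implies
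\begin{equation}\label{eq:ryabko}
W_\rho(H_1)=0\quad\text{for every }\rho\in\overline{H_0}.
\end{equation}
For complementary hypotheses, he showed that \eqref{eq:ryabko} is also sufficient, and that \pL{} and \pLw{} agree. For \pU{} he gave a necessary condition and a different sufficient one \cite{Rya14}. Nobel \cite{Nob06} proved \pD{} when $H_0$ and $H_1$ lie in disjoint $\sigma$-compact subsets of $\cE$. The following are posed in \cite[Ch.~5]{Rya19}, and to our knowledge have remained open.
\begin{enumerate}[nosep,label=Q\arabic*.]
\item Find necessary and sufficient conditions for \pU, \pL{} and \pD, for arbitrary $H_0$ and $H_1$.
\item Conjecture: \pLw{} implies \pL, and \pDw{} implies \pD.
\item Conjecture: \pU{} implies \pL, and \pL{} implies \pD.
\item Does the independence of two processes have property \pD? It is known not to have \pL{} \cite{Rya17}.
\end{enumerate}

\subsection{Forks, and the Failure of Almost Sure Consistency}

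Gangrade, Rinaldo and Ramdas \cite{GRR23} develop the fork-convexity of \cite{RRLK22} to show that log-concavity admits no nontrivial test supermartingale. A fork switches from one law to another on the toss of a coin. The supermartingale property survives forks and limits, and these generate so many laws that no such process can grow. The same authors recover power by using an e-process instead. We borrow the term `fork', and both halves of this idea have loose analogues here.

In the ergodic setting we fork at the times of a slow Bernoulli process. This yields an ergodic law that is, for as long as we like, nearly indistinguishable from a prescribed mixture. We can thus insert into a process an episode, of probability $1/(j+1)$, during which it imitates a law on which a given test answers differently. The probabilities tend to zero, so the episodes do no harm to consistency in probability. They are not summable, so infinitely many episodes occur.

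\begin{theorem*}
\emph{(Informal)} Both parts of Q2 are false, and so is the second part of Q3.
\end{theorem*}

The idea of fooling a procedure at a sequence of ever longer time scales is classical \cite{Bai76,OW90,Rya10}. The difficulty here is that the same hypotheses must remain testable in the neighbouring sense.

\subsection{E-Processes, and Criteria for Testability}

An \emph{e-process} for $H_0$ is a nonnegative adapted process whose expectation at every stopping time is at most one, under every $P\in H_0$. The maximal ergodic inequality builds such processes from nonnegative affine functions on $\cS$. More generally, we show that semicontinuous affine functions on $\cS$ can be turned into tests with almost sure guarantees. This leads to exact criteria. For instance, the criterion for \pD{} is that of Dembo and Peres, written with semicontinuous functions, and with the added requirement that these be affine.

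\begin{theorem*}
\emph{(Informal)} Each of the six properties is equivalent to a condition on the position of $H_0$ and $H_1$ in the compact convex set $\cS$. The only implications between them are
\begin{equation}\label{eq:diagram}
\begin{array}{ccccccc}
\pU&\Longrightarrow&\pE&\Longrightarrow&\pL&\Longrightarrow&\pLw\\
&&\Downarrow&&&&\Downarrow\\
&&\pD&&\Longrightarrow&&\pDw
\end{array}
\end{equation}
and their compositions.
\end{theorem*}

\paragraph{Summary of Contributions.} Theorem~\ref{thm:negative} gives the counterexamples. One of them also shows that \eqref{eq:ryabko} is not sufficient for \pL{} in general. Theorem~\ref{thm:criteria} answers Q1. Theorem~\ref{thm:diagram} establishes \eqref{eq:diagram}, which completes the answers to Q2 and Q3. Theorem~\ref{thm:complementary} gives simpler criteria for complementary hypotheses, and Corollary~\ref{cor:independence} answers Q4 in the negative.

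\section{Definitions, and Background on Stationary Laws}\label{sec:background}

\paragraph{Two kinds of alphabet.} Our examples are easiest to describe over the alphabet $\BB=\{0,1\}^{\NN\times\NN}$ of binary arrays, with the product topology. We write $X_t(k,l)$ for the entry of $X_t$ in row $k$ and column $l$. For a finite alphabet, let $\cF_n=\sigma(X_1,\dots,X_n)$. For $\BB$, let $\cF_n=\sigma(X_t(k,l):t,k,l\le n)$, so that arrays are revealed gradually. Tests and stopping times always refer to $\{\cF_n\}$. All results below hold for both kinds of alphabet.

\paragraph{Local functions.} A function on $\Omega$ is \emph{local} if it is $\cF_n$-measurable for some $n$. Each $\cF_n$ is finite with clopen atoms, and local functions are uniformly dense in $C(\Omega)$. With $T$ the shift, set $\Av_m\phi=m^{-1}\sum_{i<m}\phi\circ T^i$, which is local whenever $\phi$ is. We write $\rho(\phi)=\int\phi\,\mathrm{d}\rho$.

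Any sequence $\{\chi_j\}$ of local $\{0,1\}$-valued functions can be \emph{slowed down} into a test. To do so, put $\psi_n=\chi_{j(n)}$, where $j(n)$ is the largest $j\le n$ for which $\chi_j$ is $\cF_n$-measurable, and put $\psi_n=0$ if there is none. Note that $j(n)\to\infty$.

\paragraph{The simplex of stationary laws.} The set $\cS$ is a compact metrisable Choquet simplex. Its extreme points form $\cE$, which is a $G_\delta$ set. For $\rho$-almost every $\omega$, the empirical measures $m^{-1}\sum_{i<m}\delta_{T^i\omega}$ converge to an ergodic law $P_\omega$, and $W_\rho$ is the distribution of $P_\omega$. The map $\rho\mapsto\rho(F)$ is upper semicontinuous (u.s.c.) for closed $F$, and lower semicontinuous (l.s.c.) for open $F$. A test of level $\alpha$ on $H_0$ therefore has level $\alpha$ on the closed convex hull $\cconv H_0$.

Besides the ergodic theorem, Baire's theorems and L\'evy's conditional Borel--Cantelli lemma, we use the following standard results.
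\begin{enumerate}[nosep,label=(F\arabic*)]
\item\label{f:max} For $\phi\ge0$, $\lambda>0$ and $\rho\in\cS$, we have $\rho(\sup_m\Av_m\phi>\lambda)\le\rho(\phi)/\lambda$.
\item\label{f:alfsen} The maps $\rho\mapsto\rho(\phi)$, $\phi\in C(\Omega)$, are uniformly dense in the continuous affine functions on $\cS$. Every bounded u.s.c.\ affine function on $\cS$ is the limit of a decreasing sequence of continuous affine functions \cite[\S I.1]{Alf71}.
\item\label{f:minimax} Let $K$ be compact and convex, $\Phi$ convex, and $g:\Phi\times K\to\mathbb{R}$ affine in each argument and continuous in the second. Then $\inf_\Phi\sup_Kg=\sup_K\inf_\Phi g$ \cite{Sio58}.
\item\label{f:moko} (Mokobodzki) An affine function $\cS\to[0,1]$ that is of the first Baire class, i.e., a pointwise limit of continuous functions, is a pointwise limit of continuous \emph{affine} functions $\cS\to[0,1]$ \cite[Ch.~4]{LMNS10}.
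\item\label{f:poulsen} Any two compact metrisable Choquet simplices that have more than one point and dense extreme points are affinely homeomorphic \cite{LOS78}.
\end{enumerate}

\section{Consistency Cannot Always Be Made Almost Sure}\label{sec:negative}

The main result of this section is the following, which we prove in \S\ref{sec:negproof}.

\begin{theorem}\label{thm:negative}
Over every finite alphabet with at least two letters, there exist
\begin{enumerate}[nosep,label=(\alph*)]
\item a pair of hypotheses with property \pL{} but not \pD;
\item a pair with property \pLw{} but not \pL;
\item a complementary pair with property \pDw{} but not \pD.
\end{enumerate}
\end{theorem}

\noindent\emph{Intuition behind the proof.} A test of level $\alpha$ may spend its error budget afresh at each sample size, whereas a sequential test may spend it only once. We first find hypotheses for which this difference is decisive. We then show that almost sure convergence forces a test to behave sequentially. Under the null, this follows from a category argument. Under the alternative, a test that never commits to its rejection can be made to withdraw it infinitely often, by forking to an uninformative law.

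We construct the examples over $\BB$, and move them to finite alphabets by Corollary~\ref{cor:invariance}. Part (c) also uses Theorems~\ref{thm:diagram} and~\ref{thm:complementary}. The statements we take from \S\ref{sec:positive} rely on nothing in this section except Lemma~\ref{lem:fork}.

\subsection{Stationary Forks}

\begin{defi}
Let $\rho\in\cS$ and $\delta\in(0,1]$. Draw independent trajectories $Y^0,Y^1,\dots$ from $\rho$, and independent $\mathrm{Bernoulli}(\delta)$ coins $\eta_2,\eta_3,\dots$. The \emph{$\delta$-fork} $\rho^\delta$ is the law of the process $X_t=Y_t^{\eta_2+\dots+\eta_t}$.
\end{defi}

In words, at each step we move to a fresh trajectory with probability $\delta$. The two lemmas of this subsection are proved in \S\ref{app:forks}.

\begin{lemma}\label{lem:fork}
The law $\rho^\delta$ is stationary and mixing, and gives $X_1$ the same distribution as $\rho$ does. On $\cF_n$, it is within $(n-1)\delta$ of $\rho$ in total variation. In particular, $\cE$ is dense in $\cS$.
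\end{lemma}

We shall use many forks at once. Given integers $0=n_0<n_1<\cdots$, call the columns $n_{j-1}<l\le n_j$ the \emph{$j$th block}. The associated \emph{flags} are independent binary processes $\xi^1,\xi^2,\dots$. The law of $\xi^j$ is the $n_j^{-2}$-fork of a constant sequence that equals $1$ with probability $1/(j+1)$. Independent products and factors of mixing processes are mixing, so every process of the form $X_t=g(\xi^1_t,\xi^2_t,\dots)$ is ergodic. Let
\[
\mathsf{R}_j=\{\xi^j_t=1\text{ for all }t\le n_j\}.
\]

\begin{lemma}\label{lem:flags}
Suppose that each event $\mathsf{A}_j$ is determined by $\xi^1,\dots,\xi^{j-1}$ and has probability at least $1/2$. Then with probability at least $1/2$, the event $\mathsf{A}_j\cap\mathsf{R}_j$ occurs for infinitely many $j$.
\end{lemma}

\subsection{Hypotheses That Exhaust the Error Budget}

For parts (a) and (b), define
\[
C=\{\rho\in\cS:\rho(X_1(k,l)=1)\le2^{-k}\ \ \forall k,l\},\qquad G=\{b\in\BB:\textstyle\lim_lb(k,l)=1\ \ \forall k\},
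\]
and consider the hypotheses
\[
H_0=C\cap\cE,\qquad H_1^{\mathrm{s}}=\{Q\in\cE:Q(X_1\in G)=1\},\qquad
H_1^{\mathrm{w}}=\{Q\in\cE:\textstyle\lim_lQ(X_1(k,l)=1)=1\ \ \forall k\}.
\]
The set $C$ is compact and convex, and $H_0$ is dense in it by Lemma~\ref{lem:fork}. For fixed $k$, the test $\psi_n=X_1(k,n)\ind\{n\ge k\}$ has level $2^{-k}$. It tends to $1$ almost surely under $H_1^{\mathrm{s}}$, and in probability under $H_1^{\mathrm{w}}$. Hence $(H_0,H_1^{\mathrm{s}})$ has property \pL, and $(H_0,H_1^{\mathrm{w}})$ has property \pLw.

The next lemma says that a rule which irrevocably rejects every array in $G$ must have size one. Its proof adapts the leftmost-path argument of algorithmic randomness \cite{DH10}.

\begin{lemma}\label{lem:cover}
Let $O\subset\BB$ be open and contain $G$. Then there is a probability measure $\nu$, supported on a finite subset of $O$, such that $\nu(b(k,l)=1)\le2^{-k}$ for all $k,l$.
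\end{lemma}

\begin{proof}
We recursively choose points $z^1,z^2,\ldots\in\{0,1\}^{\NN}$. For $y\in\{0,1\}^{\NN}$, let $b^y(k,l)=1$ if $y$ and $z^l$ agree in their first $k$ digits, and $b^y(k,l)=0$ otherwise. Suppose that $z^1,\dots,z^l$ have been chosen, where $l\ge0$. Let $Z_l(y)$ be the set of arrays that agree with $b^y$ on $\{1,\dots,l\}^2$, and let
\[
K_l=\{y:Z_l(y)\not\subset O\}.
\]
Membership of $K_l$ depends only on $l$ digits, so $K_l$ is closed. The sets $K_l$ also decrease with $l$. If $K_l$ is nonempty, let $z^{l+1}$ be its lexicographically smallest point.

Suppose that this never stops. The sequence $\{z^l\}$ is lexicographically nondecreasing, so it converges digit by digit to some $z$, which lies in every $K_l$. The convergence means that $b^z\in G\subset O$. As $O$ is open, $Z_l(z)\subset O$ for some $l$, which contradicts $z\in K_l$.

Thus some $K_l$ is empty. Draw $y$ uniformly, and let $\nu$ be the law of the array that equals $b^y$ on $\{1,\dots,l\}^2$ and vanishes elsewhere. This array lies in $Z_l(y)\subset O$, and each entry in row $k$ equals $1$ with probability at most $2^{-k}$.
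\end{proof}

\subsection{Proof of the Three Separations}\label{sec:negproof}

\begin{proof}[Proof of Theorem~\ref{thm:negative}(a)]
Suppose that $\{\psi_n\}$ witnesses \pD{} for $(H_0,H_1^{\mathrm{s}})$. Let $\mathsf{V}_N$ be the open event $\{\exists n\ge N:\psi_n=1\}$. The sets $\{P\in H_0:P(\mathsf{V}_N)\le1/2\}$ are relatively closed and cover $H_0$. Since $H_0$ is a $G_\delta$ subset of $\cS$, Baire's theorem provides an $N$, a law $P_0\in H_0$ and an open neighbourhood $\mathcal{N}$ of $P_0$ such that $P(\mathsf{V}_N)\le1/2$ on $\mathcal{N}\cap H_0$. By lower semicontinuity and the density of $H_0$ in $C$,
\begin{equation}\label{eq:local}
\rho(\mathsf{V}_N)\le1/2\quad\text{for all }\rho\in\mathcal{N}\cap C.
\end{equation}

Choose $r$ so that $\mathcal{N}$ contains every stationary law that agrees with $P_0$ on $\cF_r$. For $b\in\BB$, let $Q_b$ be the law of the process whose entries in $\{1,\dots,r\}^2$ follow $P_0$, and whose other entries equal those of $b$ at all times. This is a factor of $P_0$, and so is ergodic. If $b\in G$, then $Q_b\in H_1^{\mathrm{s}}$, and thus $Q_b(\mathsf{V}_N)=1$. Since $b\mapsto Q_b$ is continuous, the set $O=\{b:Q_b(\mathsf{V}_N)>1/2\}$ is open, and it contains $G$.

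Take $\nu$ from Lemma~\ref{lem:cover}. The mixture $\rho=\int Q_b\,\nu(\mathrm{d}b)$ lies in $\mathcal{N}\cap C$ and has $\rho(\mathsf{V}_N)>1/2$. This contradicts \eqref{eq:local}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:negative}(b)]
Suppose that $\{\psi_n\}$ has level $1/2$ on $H_0$, hence on $C$, and tends to $1$ almost surely under every law in $H_1^{\mathrm{w}}$. We shall choose blocks recursively. For $b\in\BB$ and $j\in\{0,1,\dots,\infty\}$, let $\rho_{b,j}$ be the law of the process
\[
X^{b,j}_t(k,l)=\begin{cases}b(k,i)\,(1-\xi^i_t)&\text{if $l$ lies in block $i$, and $k\le i\le j$,}\\0&\text{otherwise.}\end{cases}
\]
For finite $j$, this law depends only on $n_1,\dots,n_j$ and on the restriction of $b$ to $\{1,\dots,j\}^2$.

Given $n_1,\dots,n_j$, say that $b$ is \emph{settled at stage $j$} if $\rho_{b,j}(\psi_n=1)>1/2$ for all large $n$. If $b$ is not settled at stage $j$, let $m(b,j)$ be the least $m>n_j$ with $\rho_{b,j}(\psi_m=1)\le1/2$. Only finitely many values $m(b,j)$ arise as $b$ varies. Choose $n_{j+1}>n_j$ to be at least as large as all of them. The blocks are therefore common to all arrays.

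We claim that every $b\in G$ is settled at some stage. The law $Q=\rho_{b,\infty}$ is ergodic. For fixed $k$, and $l$ in a late enough block $i$, we have $Q(X_1(k,l)=1)=i/(i+1)$. Thus $Q\in H_1^{\mathrm{w}}$. Suppose that $b$ is never settled, and let
\[
\mathsf{A}_j=\{\psi_{m(b,j-1)}(X^{b,j-1})=0\}.
\]
This event is determined by the first $j-1$ flags, and has probability at least $1/2$. On $\mathsf{R}_j$, the $j$th block of $X^{b,\infty}$ vanishes up to time $n_j$, so $X^{b,\infty}$ and $X^{b,j-1}$ lie in the same atom of $\cF_{n_j}$. Since $n_{j-1}<m(b,j-1)\le n_j$, Lemma~\ref{lem:flags} gives $Q(\psi_n=0\text{ infinitely often})\ge1/2$. This contradiction proves the claim.

The set $O$ of arrays that are settled at some stage is thus an open set containing $G$. Take $\nu$ from Lemma~\ref{lem:cover}, and for each $b$ in its support fix a stage $j(b)$ at which $b$ is settled. Let $\rho=\int\rho_{b,j(b)}\,\nu(\mathrm{d}b)$. For $l$ in block $i$,
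\[
\rho(X_1(k,l)=1)\le\nu(b(k,i)=1)\le2^{-k},
\]
so $\rho\in C$. But the support of $\nu$ is finite, so $\rho(\psi_n=1)>1/2$ for all large $n$. This violates the level.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:negative}(c)]
Let $x\in\{0,1\}^{\NN}$ have its ones at $n_1<n_2<\cdots$. If $x$ has exactly $j-1$ ones, we call it \emph{finite}, let block $j$ consist of all remaining columns, and let its flag be constant in time, equal to $1$ with probability $1/(j+1)$. Let $\rho_x$ be the law of the following process. Row $1$ equals $x$ at all times, the entries of row $2$ in block $i$ equal $\xi^i_t$, and all other rows vanish. If $x$ is not finite, then $\rho_x$ is ergodic. If $x$ is finite, then $\rho_x$ is a mixture of two ergodic laws $P_x$ and $Q_x$, under which the last flag is $0$ and $1$ respectively. For this part, we take
\[
H_1=\{Q_x:x\text{ finite}\},\qquad H_0=\cE\setminus H_1.
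\]

\emph{Property \pDw{} holds.} Let $\Lambda$ consist of all the laws $\rho_x$, $P_x$ and $Q_x$. If $x$ and $x'$ share their first $n\ge r$ digits, then on $\cF_r$ the laws $\rho_x$ and $\rho_{x'}$ can differ only through the rate of one flag, and both rates are at most $n^{-2}$. So $x\mapsto\rho_x$ is continuous. Moreover, for each $r$, all but finitely many of the laws $P_x$ and $Q_x$ agree with $\rho_x$ on $\cF_r$. It follows that $\Lambda$ is compact.

Let $K=\Lambda\cap\cE$. Every law in $\overline K\subset\Lambda$ is a mixture of laws in $K$, so the pair $(K,\cE\setminus K)$ satisfies \eqref{eq:ryabko}. By Theorems~\ref{thm:complementary}(a) and~\ref{thm:diagram}, there is a test $\{\chi_n\}$ that tends almost surely to $0$ under laws in $K$, and to $1$ under all other ergodic laws. For $n\ge2$, let $\psi_n=(1-\chi_n)X_1(2,n)$. This tends to $1$ under each $Q_x$. It tends to $0$ under each $P_x$, and outside $K$. Finally, if $x$ is not finite and $n$ lies in block $j$, then $\rho_x(\psi_n=1)\le1/(j+1)$, which tends to $0$ with $n$.

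\emph{Property \pD{} fails.} Suppose that $\{\psi_n\}$ witnesses it. Given $n_1,\dots,n_{j-1}$, let $x^j$ be the finite sequence with ones at these positions. Choose $m_j>n_{j-1}$ with $Q_{x^j}(\psi_{m_j}=1)\ge1/2$, and set $n_j=m_j+1$. Let $x$ have ones at all the $n_j$, so that $\rho_x\in H_0$. Realise $\rho_x$ and the laws $Q_{x^j}$ using the same flags, and let $\mathsf{A}_j$ be the event that $\psi_{m_j}=1$ on the trajectory of $Q_{x^j}$. On $\mathsf{R}_j$, this trajectory and that of $\rho_x$ lie in the same atom of $\cF_{m_j}$. By Lemma~\ref{lem:flags}, $\rho_x(\psi_n=1\text{ infinitely often})\ge1/2$, a contradiction.
\end{proof}

\noindent\emph{Remark.} Property \pLw{} implies \eqref{eq:ryabko}, as we recall in the proof of Theorem~\ref{thm:complementary}. Part (b) therefore shows that \eqref{eq:ryabko} does not imply \pL{} for general pairs. Further, since \pE{} implies \pD, part (a) exhibits hypotheses that have consistent tests at every level, but no consistent e-process.

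\section{E-Processes, and the Geometry of Testable Hypotheses}\label{sec:positive}

For $A_0,A_1\subset\cS$, define the \emph{overlap}
\[
\ov(A_0,A_1)=\sup\{1-\TV(\rho_0,\rho_1):\rho_0\in\cconv A_0,\ \rho_1\in\cconv A_1\},
\]
where $\TV\in[0,1]$ is the total variation distance on $\Omega$, and $\sup\emptyset=0$. Semicontinuous functions below are bounded and defined on all of $\cS$.

\begin{theorem}\label{thm:criteria}
For any hypotheses $H_0,H_1\subset\cE$, the following hold.
\begin{enumerate}[label=(\alph*),itemsep=1pt]
\item \pU{} holds if and only if $\ov(H_0,H_1)=0$.
\item \pE{} holds if and only if there are continuous affine $f_j\ge0$ such that $\sum_jf_j$ is bounded on $H_0$ and infinite on $H_1$. Equivalently, some e-process for $H_0$ tends to infinity almost surely under every law in $H_1$.
\item \pL{} holds if and only if, for every $\alpha>0$, there are u.s.c.\ affine functions $0\le u_1\le u_2\le\cdots$ that are at most $\alpha$ on $\overline{H_0}$ and satisfy $H_1\subset\bigcup_i\{u_i>1/2\}$.
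\item \pD{} holds if and only if there are u.s.c.\ affine functions $u_1,u_2,\dots$ and l.s.c.\ affine functions $w_1,w_2,\dots$ such that
\[
u_i\le w_j\ \text{ for all }i,j,\qquad H_1\subset\textstyle\bigcup_i\{u_i>0\},\qquad H_0\subset\bigcup_j\{w_j<0\}.
\]
\item \pLw{} holds if and only if, for every $\alpha>0$, $H_1$ is the union of an increasing sequence of sets $A_j$ with $\ov(H_0,A_j)\le\alpha$.
\item \pDw{} holds if and only if some sequence of continuous affine functions $\cS\to[0,1]$ converges pointwise to $0$ on $H_0$ and to $1$ on $H_1$.
\end{enumerate}
\end{theorem}

If the word `affine' is deleted from (d), the condition says exactly that $H_0$ and $H_1$ lie in disjoint $F_\sigma$ sets, which is the criterion of \cite{DP94}. Affinity is needed because ergodic laws can imitate mixtures. Parts (a) and (e) follow Kraft's classical minimax argument \cite{Kra55}, and (f) is close to a restatement of the definition. The main content is in (b)--(d), where almost sure guarantees are obtained from conditions that do not refer to trajectories.

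\subsection{From Affine Functions to Tests}

We use three lemmas, whose proofs are in \S\ref{app:affine}. The first realises affine functions as expectations. Constructions of this kind are familiar in the entropy theory of dynamical systems \cite{DS03}.

\begin{lemma}\label{lem:realise}
(i) Let $f$ be a continuous affine function on $\cS$ with values in a nondegenerate interval $I$, and let $\eps>0$. There is a local $\phi$ with values in $I$ such that $|\rho(\phi)-f(\rho)|\le\eps$ on $\cS$.

(ii) Every u.s.c.\ affine $u$ has the form $u(\rho)=\rho(\phi)$, where $\phi$ is a decreasing limit of local functions.
\end{lemma}

\begin{lemma}\label{lem:kraft}
If $\ov(A_0,A_1)<\eps/2$, then some local $\chi:\Omega\to\{0,1\}$ has $\rho(\chi\ne i)\le\eps$ for all $\rho\in A_i$, $i=0,1$. Conversely, the existence of such a $\chi$ implies that $\ov(A_0,A_1)\le2\eps$.
\end{lemma}

\begin{lemma}\label{lem:sigma}
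For every u.s.c.\ affine $u$, there is a $\sigma$-compact set $F(u)\subset\Omega$ such that
\begin{enumerate}[nosep,label=(\roman*)]
\item $P(F(u))=1$ for every $P\in\cE$ with $u(P)>0$;
\item if $\omega\in F(u)$, then $u(\rho)>0$ for every limit point $\rho$ of the empirical measures of $\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:criteria}]
(a) Apply Lemma~\ref{lem:kraft} with $\eps=1/j$, and slow down the resulting functions. The converse is also contained in that lemma.

(b) Thresholding a divergent e-process at $1/\alpha$ gives \pE. Given \pE, let $\tau_k$ be the stopping time for $\alpha=2^{-k}$. The countably many functions $\rho\mapsto\rho(\tau_k=n)$ are continuous, affine and nonnegative. Their sum is at most $1$ on $H_0$, and infinite on $H_1$.

It remains to build an e-process from $\{f_j\}$. By Lemma~\ref{lem:realise}(i), take local $\phi_j\ge0$ with $|\rho(\phi_j)-f_j(\rho)|\le2^{-j}$. Let $\Phi_r=\sum_{j\le r}\phi_j$ and $c=1+\sup_{H_0}\sum_jf_j$. Define
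\[
M_n=\max\{\Av_m\Phi_r:\ m,r\le n,\ \Av_m\Phi_r\text{ is }\cF_n\text{-measurable}\},\qquad E_n=\tfrac12\sqrt{M_n/c},
\]
with $\max\emptyset=0$. The square root is a standard calibration of a running maximum \cite{SSVV11}. For $P\in H_0$, applying \ref{f:max} to $\sum_j\phi_j$ gives $P(\sup_nM_n>cs^2)\le s^{-2}$. Hence
\[
\mathbb{E}_P\Big[\sup_nE_n\Big]\le\frac12\int_0^\infty\min(1,s^{-2})\,\mathrm{d}s=1,
\]
and $\{E_n\}$ is an e-process. For $Q\in H_1$, the ergodic theorem gives $\lim_nM_n\ge Q(\Phi_r)$ almost surely for each $r$, and $Q(\Phi_r)\to\infty$.

(c) For necessity, take $u_i(\rho)=\rho(\psi_n=1\ \forall n\ge i)$, where $\{\psi_n\}$ has level $\alpha$. For sufficiency, let $F=\bigcup_iF(u_i-1/2)$. By Lemma~\ref{lem:sigma}(i), $Q(F)=1$ for all $Q\in H_1$. Lemma~\ref{lem:realise}(ii) shows that $u_i(\rho)=\int u_i\,\mathrm{d}W_\rho$. So for $\rho\in\overline{H_0}$, Lemma~\ref{lem:sigma}(ii) and Markov's inequality give
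\[
\rho(F)\le\lim_iW_\rho(u_i>1/2)\le2\lim_iu_i(\rho)\le2\alpha.
\]
Write $F$ as an increasing union of compact sets $F_j$. Let $F_j^n$ be the union of the atoms of $\cF_n$ that meet $F_j$, so that $F_j^n\downarrow F_j$. The open sets $\{\rho:\rho(F_j^n)<3\alpha\}$ increase with $n$ and cover the compact set $\overline{H_0}$. One of them, say for $n=n_j$, therefore contains it. Slowing down $\chi_j=\ind_{F_j^{n_j}}$ gives a test of level $3\alpha$ that tends to $1$ on $F$.

(d) For necessity, take
\[
u_i(\rho)=\rho(\psi_n=1\ \forall n\ge i)-\tfrac12,\qquad w_j(\rho)=\tfrac12-\rho(\psi_n=0\ \forall n\ge j).
\]
The two events are closed and disjoint, which gives the semicontinuity and the ordering. For sufficiency, let $F^1=\bigcup_iF(u_i)$ and $F^0=\bigcup_jF(-w_j)$. Every law in $H_i$ gives $F^i$ probability one. If some $\omega$ lay in both sets, then a limit point $\rho$ of its empirical measures would have $u_i(\rho)>0>w_j(\rho)$ for some $i,j$, which is impossible. Write each $F^i$ as an increasing union of compact sets $F^i_j$. Disjoint compact subsets of $\Omega$ are separated by a clopen set, so there is a local binary $\chi_j$ that equals $i$ on $F^i_j$, for $i=0,1$. Slowing down gives a test that tends to $i$ on $F^i$.

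(e) For necessity, take a test of level $\alpha/2$, let $A_j=\{Q\in H_1:Q(\psi_n=0)\le\alpha/2\ \forall n\ge j\}$, and apply Lemma~\ref{lem:kraft} to $\psi_j$. For sufficiency, fix $\beta>0$ and use the condition with $\alpha=\beta/3$. Lemma~\ref{lem:kraft} gives functions $\chi_j$ that err with probability at most $\beta$ on $H_0$ and on $A_j$. Slowing down yields a test $\psi^\beta$ of level $\beta$ with $\liminf_nQ(\psi_n^\beta=1)\ge1-\beta$ for every $Q\in H_1$. Then $\max_{k\ge1}\psi_n^{\alpha2^{-k}}$ has level $\alpha$, and its power tends to one.

(f) For necessity, take $f_n(\rho)=\rho(\psi_n=1)$. For sufficiency, realise $f_j$ to within $1/j$ by a local $\phi_j$ with values in $[0,1]$. Slow down $\ind\{\phi_j>1/2\}$, and apply Markov's inequality.
\end{proof}

\begin{corollary}\label{cor:invariance}
Take any two alphabets, each of which is $\BB$ or is finite with at least two letters. There is an affine homeomorphism between their sets of stationary laws. Any such map sends ergodic laws onto ergodic laws, and preserves each of the six properties.
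\end{corollary}

\begin{proof}
Existence follows from Lemma~\ref{lem:fork} and \ref{f:poulsen}, and affine bijections preserve extreme points. By Lemma~\ref{lem:realise}(i), $\TV(\rho_0,\rho_1)$ is the supremum of $f(\rho_1)-f(\rho_0)$ over continuous affine $f:\cS\to[0,1]$. Thus every criterion in Theorem~\ref{thm:criteria} involves only the topology and the affine structure of $\cS$.
\end{proof}

\subsection{Implications between the Notions of Testability}

\begin{theorem}\label{thm:diagram}
All implications in \eqref{eq:diagram} hold. No other implication holds between two of the six properties, apart from compositions of these.
\end{theorem}

\begin{proof}
The implications $\pL\Rightarrow\pLw$ and $\pD\Rightarrow\pDw$ are immediate, and $\psi_n=\ind\{\tau\le n\}$ shows that $\pE\Rightarrow\pL$.

For $\pU\Rightarrow\pE$, choose $n_1<n_2<\cdots$ so that both errors of $\psi_{n_k}$ are at most $\alpha2^{-k}$. Stop at the first $n_k$ with $\psi_{n_k}=1$. For $\pE\Rightarrow\pD$, take $\tau$ of level $1/4$, and use Theorem~\ref{thm:criteria}(d) with $u_i(\rho)=\rho(\tau\le i)-1/2$ and $w_j(\rho)=\rho(\tau<\infty)-1/2$.

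For $\pLw\Rightarrow\pDw$, let $\psi^k$ be a test of level $2^{-k}$ whose power tends to one. We choose the level from the data. Let
\[
J_n=\inf\{j\le n:\Av_{n-j+1}\psi^2_j>1/2\},
\]
which is $\cF_n$-measurable. Let $\chi_n=\psi_n^{J_n}$, with $\chi_n=0$ if $J_n=\infty$. Under $P\in H_0$, the $j$th average tends to $P(\psi^2_j=1)\le1/4$, so $J_n\to\infty$ almost surely. For each $j$,
\[
P(\chi_n=1)\le P(J_n\le j)+\sum_{k>j}2^{-k},
\]
and so $P(\chi_n=1)\to0$. Under $Q\in H_1$, fix $j$ with $Q(\psi^2_j=1)>1/2$. Then $J_n\le j$ eventually, almost surely, and
\[
Q(\chi_n=0)\le Q(J_n>j)+\sum_{k\le j}Q(\psi_n^k=0)\to0.
\]

Finally, test a fair coin against all biased coins. This pair has property \pE, as Hoeffding's inequality and a union bound show. It does not have \pU, since $H_0\subset\overline{H_1}$. With the hypotheses exchanged, \pD{} holds but \pLw{} fails. Theorem~\ref{thm:negative} shows that $\pL\not\Rightarrow\pD$ and $\pLw\not\Rightarrow\pL$. Any further implication, composed with those of \eqref{eq:diagram}, would contradict one of these four examples.
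\end{proof}

\subsection{Complementary Hypotheses, and Testing Independence}

For complementary hypotheses, the criteria can be read directly from the ergodic decomposition. In (a) below, the equivalence of \pL, \pLw{} and \eqref{eq:ryabko} is Ryabko's \cite{Rya12,Rya19}. Our addition is \pE.

\begin{theorem}\label{thm:complementary}
Let $H_1=\cE\setminus H_0$.
\begin{enumerate}[nosep,label=(\alph*)]
\item Each of \pE, \pL{} and \pLw{} is equivalent to \eqref{eq:ryabko}.
\item \pDw{} holds if and only if $H_1$ is Borel and the restriction of $\rho\mapsto W_\rho(H_1)$ to every nonempty closed subset of $\cS$ has a point of continuity.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Suppose that \pLw{} holds, and take a test of level $\alpha$. The Borel set $\{P\in\cE:P(\psi_n=1)\to1\}$ contains $H_1$. By Fatou's lemma, its $W_\rho$-measure is at most $\alpha$ for every $\rho\in\overline{H_0}$. This gives \eqref{eq:ryabko}, and does not use complementarity.

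Now assume \eqref{eq:ryabko}. Then $H_0=\overline{H_0}\cap\cE$ is Borel. Every law in $C_0=\cconv H_0$ is a mixture of laws in $\overline{H_0}$, and $W_\rho(H_0)=\rho(P_\omega\in H_0)$ commutes with mixing. Hence $C_0=\{\rho:W_\rho(H_0)=1\}$. In particular $C_0$ misses $H_1$, and if $\zeta\in\cS$ satisfies $\zeta\le c\rho$ for some $c>0$ and $\rho\in C_0$, then $\zeta\in C_0$.

By Hahn--Banach separation and the Lindel\"of property, $\cS\setminus C_0$ is a union of compact convex sets $B_1,B_2,\dots$. List each of these infinitely often. For $\rho\in C_0$ and $\zeta\in B_j$, the inequality $\zeta\le2^j\rho$ fails, so it fails on some clopen set. The infimum of $2^j\rho(\phi)-\zeta(\phi)$ over local $\phi\ge0$ is therefore $-\infty$. By \ref{f:minimax}, some local $\phi_j\ge0$ satisfies
\[
2^j\max_{\rho\in C_0}\rho(\phi_j)<\min_{\zeta\in B_j}\zeta(\phi_j).
\]
Rescale $\phi_j$ so that the right side equals $1$. The functions $f_j(\rho)=\rho(\phi_j)$ then meet the criterion of Theorem~\ref{thm:criteria}(b).

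(b) If \pDw{} holds, then $H_1$ is the Borel set on which $P(\psi_n=1)\to1$. By dominated convergence, $\rho(\psi_n=1)\to W_\rho(H_1)$ for all $\rho\in\cS$. So $\rho\mapsto W_\rho(H_1)$ is of the first Baire class, which by Baire's characterisation is equivalent to the stated continuity property. The converse follows from \ref{f:moko} and Theorem~\ref{thm:criteria}(f).
\end{proof}

\begin{corollary}\label{cor:independence}
Let $\mathcal{A}=\mathcal{A}_1\times\mathcal{A}_2$, where each factor is finite with at least two letters. Let $H_0$ consist of the ergodic laws under which the two component processes are independent, and let $H_1=\cE\setminus H_0$. Then \pDw{} fails, and hence so do the other five properties.
\end{corollary}

\begin{proof}
Let $K$ be the compact set of products $\mu_1\otimes\mu_2$ of stationary laws, and let $g(\rho)=W_\rho(H_1)$. The products $\mu_1^\delta\otimes\mu_2^\delta$ are mixing and dense in $K$, and $g=0$ at each of them.

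Next, let $\mu_1,\mu_2$ be ergodic, and let $p$ be prime. For each $i$, take the first $p$ letters of a $\mu_i$-generic sequence, changing one letter if they are all equal, and repeat this word periodically. The result has least period $p$, and the uniform law $\mu_{i,p}$ on its orbit tends to $\mu_i$ as $p\to\infty$. The product $\mu_{1,p}\otimes\mu_{2,p}$ is uniform on $p^2$ points, which split into $p$ orbits. Each of its ergodic components has marginals $\mu_{1,p}$ and $\mu_{2,p}$, but only $p$ atoms, and so lies in $H_1$. Thus $g=1$ on a dense subset of $K$ as well. The restriction $g|_K$ has no point of continuity, and Theorem~\ref{thm:complementary}(b) applies.
\end{proof}

\section{Discussion}

For i.i.d.\ laws on a finite alphabet, \pE, \pL{} and \pLw{} all reduce to the condition $H_1\cap\overline{H_0}=\emptyset$, because errors can be made summable by taking more data. Ergodicity offers no such amplification at a known rate, and slow forks separate all three properties. The e-process is the notion that remains strong enough to imply both \pL{} and \pD. Ruf et al.\ \cite{RLKR23} showed that an event can be null under each member of a family of laws and still not be detectable by an e-process. Theorem~\ref{thm:negative}(a) shows that this obstruction arises for ergodic hypotheses even when consistent level-$\alpha$ tests exist.

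Our results have limits, which suggest some further questions. The criteria for \pE, \pL{} and \pD{} ask for the existence of certain affine functions, and we do not give a procedure for finding them. For \pDw, we have an intrinsic criterion only for complementary hypotheses, and it would be interesting to extend Theorem~\ref{thm:complementary}(b) to general pairs.

Our counterexamples are explicit over arrays, but their binary versions are obtained through an abstract homeomorphism. We do not know whether a hypothesis of independent statistical interest exhibits the same separations. Finally, our arguments use the continuity of tests, which is automatic for finite alphabets. They do not cover arbitrary Borel tests of real-valued processes.

\begin{thebibliography}{LMNS10}\small
\bibitem[Alf71]{Alf71} E.~M.~Alfsen. \emph{Compact Convex Sets and Boundary Integrals}. Springer, 1971.
\bibitem[Bai76]{Bai76} D.~H.~Bailey. \emph{Sequential Schemes for Classifying and Predicting Ergodic Processes}. PhD thesis, Stanford University, 1976.
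\bibitem[DH10]{DH10} R.~G.~Downey and D.~R.~Hirschfeldt. \emph{Algorithmic Randomness and Complexity}. Springer, 2010.
\bibitem[DP94]{DP94} A.~Dembo and Y.~Peres. A topological criterion for hypothesis testing. \emph{Ann.\ Statist.} 22, 1994.
\bibitem[DS03]{DS03} T.~Downarowicz and J.~Serafin. Possible entropy functions. \emph{Israel J.\ Math.} 135, 2003.
\bibitem[GRR23]{GRR23} A.~Gangrade, A.~Rinaldo and A.~Ramdas. A sequential test for log-concavity. arXiv:2301.03542, 2023.
\bibitem[Kra55]{Kra55} C.~Kraft. Some conditions for consistency and uniform consistency of statistical procedures. \emph{Univ.\ California Publ.\ Statist.} 2, 1955.
\bibitem[LMNS10]{LMNS10} J.~Luke\v{s}, J.~Mal\'y, I.~Netuka and J.~Spurn\'y. \emph{Integral Representation Theory}. De Gruyter, 2010.
\bibitem[LOS78]{LOS78} J.~Lindenstrauss, G.~Olsen and Y.~Sternfeld. The Poulsen simplex. \emph{Ann.\ Inst.\ Fourier} 28, 1978.
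\bibitem[Nob06]{Nob06} A.~B.~Nobel. Hypothesis testing for families of ergodic processes. \emph{Bernoulli} 12, 2006.
\bibitem[OW90]{OW90} D.~S.~Ornstein and B.~Weiss. How sampling reveals a process. \emph{Ann.\ Probab.} 18, 1990.
\bibitem[Ram26]{Ram26} A.~Ramdas. A complete characterization of sequential testability and change detectability in i.i.d.\ models. arXiv:2609.05752, 2026.
\bibitem[RLKR23]{RLKR23} J.~Ruf, M.~Larsson, W.~M.~Koolen and A.~Ramdas. A composite generalization of Ville's martingale theorem using e-processes. \emph{Electron.\ J.\ Probab.} 28, 2023.
\bibitem[RR26]{RR26} A.~Ram and A.~Ramdas. Power one sequential tests exist for weakly compact $\mathscr{P}$ against $\mathscr{P}^c$. arXiv:2604.03218, 2026.
\bibitem[RRLK22]{RRLK22} A.~Ramdas, J.~Ruf, M.~Larsson and W.~M.~Koolen. Testing exchangeability: fork-convexity, supermartingales and e-processes. \emph{Internat.\ J.\ Approx.\ Reason.} 141, 2022.
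\bibitem[Rya10]{Rya10} D.~Ryabko. Discrimination between B-processes is impossible. \emph{J.\ Theoret.\ Probab.} 23, 2010.
\bibitem[Rya12]{Rya12} D.~Ryabko. Testing composite hypotheses about discrete ergodic processes. \emph{TEST} 21, 2012.
\bibitem[Rya14]{Rya14} D.~Ryabko. Uniform hypothesis testing for finite-valued stationary processes. \emph{Statistics} 48, 2014.
\bibitem[Rya17]{Rya17} D.~Ryabko. Independence clustering (without a matrix). \emph{Advances in Neural Information Processing Systems} 30, 2017.
\bibitem[Rya19]{Rya19} D.~Ryabko. \emph{Asymptotic Nonparametric Statistical Analysis of Stationary Time Series}. Springer, 2019.
\bibitem[Sio58]{Sio58} M.~Sion. On general minimax theorems. \emph{Pacific J.\ Math.} 8, 1958.
\bibitem[SSVV11]{SSVV11} G.~Shafer, A.~Shen, N.~Vereshchagin and V.~Vovk. Test martingales, Bayes factors and $p$-values. \emph{Statist.\ Sci.} 26, 2011.
\end{thebibliography}

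\appendix

\section{Proofs about Stationary Forks}\label{app:forks}

\begin{proof}[Proof of Lemma~\ref{lem:fork}]
Given the coins, the process is a concatenation of independent segments of $\rho$-trajectories. Since $\rho$ is stationary, the conditional law of $(X_s,\dots,X_t)$ is a function of $(\eta_{s+1},\dots,\eta_t)$ that does not depend on $s$. This gives stationarity, and the claim about $X_1$.

For mixing, let $\mathsf{A}$ depend on $X_1,\dots,X_n$, and let $\mathsf{A}'$ depend on $X_{n+g},X_{n+g+1},\dots$. Let $\mathsf{I}$ be the event that one of $\eta_{n+1},\dots,\eta_{n+g}$ equals $1$. On $\mathsf{I}$, the two events involve different trajectories, and their conditional probabilities involve disjoint sets of the remaining coins. Thus $\Pr(\mathsf{A}\cap\mathsf{A}'\mid\mathsf{I})=\Pr(\mathsf{A})\Pr(\mathsf{A}')$, while $\Pr(\mathsf{I})=1-(1-\delta)^g\to1$.

Finally, $X$ and $Y^0$ agree up to time $n$ unless one of $\eta_2,\dots,\eta_n$ equals $1$. This gives the total variation bound, and hence $\rho^\delta\to\rho$ as $\delta\to0$.
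\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:flags}]
We have
\[
p_j:=\Pr(\mathsf{R}_j)\ge\frac{1-(n_j-1)n_j^{-2}}{j+1}\ge\frac1{2(j+1)},
\]
so $\sum_jp_j=\infty$. Since $\mathsf{R}_j$ is independent of the earlier flags, L\'evy's lemma shows that, almost surely, $\mathsf{A}_j\cap\mathsf{R}_j$ occurs infinitely often exactly when $S=\sum_jp_j\ind_{\mathsf{A}_j}$ is infinite. Suppose that $\Pr(S<\infty)>1/2$. Then $\Pr(S\le c)\ge1/2+\gamma$ for some $c,\gamma>0$, and
\[
c\ge\mathbb{E}[S\,\ind\{S\le c\}]=\sum_jp_j\Pr(\mathsf{A}_j\cap\{S\le c\})\ge\gamma\sum_jp_j=\infty,
\]
which is absurd.
\end{proof}

\section{Proofs about Affine Functions}\label{app:affine}

\begin{proof}[Proof of Lemma~\ref{lem:realise}]
We first record a standard observation. If $\phi$ is local and $\rho(\phi)>a$ for all $\rho\in\cS$, then $\Av_m\phi>a$ everywhere for all large $m$. Otherwise there would be empirical measures of unbounded lengths that give $\phi$ mean at most $a$, and a limit point of these would be a stationary law with $\rho(\phi)\le a$. The same holds for upper bounds. Note also that $\rho(\Av_m\phi)=\rho(\phi)$ on $\cS$.

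(i) Shrink $f$ slightly towards an interior point of $I$, so that its range is a compact subset of the interior. By \ref{f:alfsen} and the density of local functions, there is a local $\phi$ whose expectations are within $\eps$ of the original $f$ and lie in the interior of $I$. Replace $\phi$ by $\Av_m\phi$ for a large $m$.

(ii) By \ref{f:alfsen}, take continuous affine $f_r\downarrow u$. Choose local $\theta_r$ with $|\rho(\theta_r)-f_r(\rho)-2^{-r}|\le2^{-r-3}$ on $\cS$. Then $\rho(\theta_r)\to u(\rho)$, and $\rho(\theta_r-\theta_{r+1})>0$ on $\cS$. By the observation, $\kappa_r=\Av_{m_r}(\theta_r-\theta_{r+1})$ is nonnegative for a suitable $m_r$. The local functions $\phi_r=\theta_1-\sum_{s<r}\kappa_s$ decrease, and $\rho(\phi_r)=\rho(\theta_r)$. By monotone convergence, their limit $\phi$ satisfies $\rho(\phi)=u(\rho)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:kraft}]
We may assume that both sets are nonempty. Let $\Phi$ be the convex set of local functions with values in $[0,1]$. Since clopen sets generate the Borel $\sigma$-algebra,
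\[
\inf_{\phi\in\Phi}\big(\rho_0(\phi)+\rho_1(1-\phi)\big)=1-\TV(\rho_0,\rho_1).
\]
Apply \ref{f:minimax} with $K=\cconv A_0\times\cconv A_1$. If the overlap is less than $\eps/2$, then some $\phi\in\Phi$ has $\rho_0(\phi)+\rho_1(1-\phi)\le\eps/2$ throughout $K$. Take $\chi=\ind\{\phi>1/2\}$ and use Markov's inequality. Conversely, the error bounds for a local $\chi$ extend to the closed convex hulls, where they give $1-\TV(\rho_0,\rho_1)\le2\eps$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sigma}]
Take $\phi$ from Lemma~\ref{lem:realise}(ii). It is u.s.c.\ on $\Omega$, bounded above, and integrable under every stationary law. Define
\[
F(u)=\bigcup_{N\ge1}\{\omega:\Av_m\phi(\omega)\ge1/N\ \text{ for all }m\ge N\}.
\]
Each set in the union is closed, hence compact. Claim (i) is the ergodic theorem. For (ii), suppose that $\omega$ lies in the $N$th set, and that its empirical measures converge to $\rho$ along a subsequence. Then $\rho$ is stationary, and upper semicontinuity gives $u(\rho)=\rho(\phi)\ge1/N$.
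\end{proof}

\end{document}
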